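\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=21.6 true cm, totalwidth=15.8 true cm]{geometry}
\usepackage{hyperref}

\title{Finiteness properties of affine difference algebraic groups\\ over Dedekind rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\s}{\sigma}
\newcommand{\ks}{$k$-$\s$}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\PP}{\mathfrak{P}}
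\newcommand{\Pk}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tw}[2]{{}^{#1}#2}

\begin{document}
\maketitle

\begin{abstract}
We prove that an affine group scheme defined by algebraic difference equations over an inversive Dedekind ring, for example over $\zz$ or over $\C[x]$ with the shift, is defined by finitely many such equations. Any finite number of commuting operators is allowed, and the group need not be flat. We also prove finiteness theorems for Hopf subalgebras and for minimal prime difference ideals over these rings. The basis theorem does not extend to all Noetherian inversive rings: it fails over $\C[s,t]$.
\end{abstract}

\section*{Introduction}

A difference algebraic group is a group of solutions of algebraic equations that involve commuting operators $\s_1,\ldots,\s_d$. For instance, $y=p\s(y)$ defines a subgroup of the additive group. This equation makes sense over $\zz$, so the group can be reduced modulo primes. To work with such reductions, or with groups depending on a parameter, one needs to know that finitely many equations suffice over the base \emph{ring}.

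Over a base \emph{field} this is known. For one operator, Wibmer \cite[Theorem A]{Wibmer} proved that in a finitely $\s$-generated difference Hopf algebra the difference Hopf ideals and the difference Hopf subalgebras are finitely $\s$-generated, and that the minimal prime difference ideals are finite in number. McGrath \cite{McGrath} extended the first two statements to several commuting operators.

We remove the assumption that the base is a field. Call a difference ring $k$ \emph{$\s$-Dedekind} if it is a Dedekind domain (possibly a field) and each $\s_i$ induces a bijection $\ida\mapsto\s_i(\ida)k$ on the set of ideals. Every difference field is $\s$-Dedekind. So is every Dedekind domain with commuting automorphisms, and every Cohen ring with a lift of Frobenius. Our main result reads as follows.

\begin{theoremA}
Let $k$ be a $\s$-Dedekind ring with operators $\s_1,\ldots,\s_d$. Let $A$ be a finitely $\s$-generated \ks-Hopf algebra, not necessarily flat over $k$. Then
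\begin{enumerate}
\item $A$ is finitely $\s$-presented, and every $\s$-Hopf ideal of $A$ is finitely $\s$-generated,
\item every pure \ks-Hopf subalgebra of $A$ is finitely $\s$-generated,
\item $A$ has only finitely many minimal prime $\s$-ideals.
\end{enumerate}
\end{theoremA}

Over a field every subalgebra is pure, so Theorem A contains the results quoted above. Over a ring, purity cannot be omitted (Example \ref{ex: pure}). For flat subgroups of $\Gl_N$ we also obtain the strong form of (i) that Wibmer and McGrath prove over fields: for $n\gg0$, the equations of order at most $n$ are generated by those of order at most $n-1$ and their transforms. We prove the analogous strong form of (ii) as well (Theorem \ref{theo: flat}).

Theorem A is not a formal consequence of the case of fields. The number of equations has to be bounded uniformly over infinitely many fibres. The operators may move these fibres, which are then not difference algebraic groups. Zariski closures do not commute with reduction, as $y=p\s(y)$ already shows. Moreover, equations that define all the fibres could still miss a divisible torsion part of the ideal.

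In view of Hilbert's basis theorem, one would like (i) to hold over every Noetherian ring with automorphisms. This is true for linear difference equations, because the skew polynomial ring $k[\s_1,\ldots,\s_d]$ is then Noetherian. For groups it is false, already in dimension two.

\begin{theoremB}
Let $k_0$ be a field and let $\lambda\in k_0^\times$ not be a root of unity. Let $k$ be $k_0[s,t]$ or $k_0[s,t]/(s,t)^4$, with the $k_0$-automorphism $\s(s)=s$, $\s(t)=\lambda t$. Then the smooth group $\Ga\rtimes\zz/2\zz$ over $k$ has an infinite strictly descending chain of $\s$-closed subgroups. In particular, Theorem A\,{\rm(i)} fails over $k$.
\end{theoremB}

Two cases remain that we do not decide. We do not know whether every \emph{flat} finitely $\s$-generated Hopf algebra over a Noetherian inversive ring is finitely $\s$-presented. Nor do we know whether (i) holds over every Noetherian ring on which the operators act trivially.

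\medskip

The oldest relatives of (i) known to us are the chain conditions for compact group shifts of Kitchens and Schmidt \cite{KS}. Phung \cite{Phung} proved such a condition for algebraic group shifts over an algebraically closed field, indexed by a polycyclic-by-finite group. Hrushovski's question \cite{Hrushovski} on radical well-mixed ideals was recently settled by Li and Wang \cite{LW} for one operator over a field. In that setting their theorem gives (iii) without any Hopf structure. It concerns generation as a radical well-mixed ideal and does not give (i) or (ii).

We use three ideas from \cite{Wibmer}: comparing the kernels of successive projections, passing from Hopf ideals to Hopf subalgebras by Takeuchi's theorem, and reducing (iii) to the group of connected components. Our use of Dickson's lemma follows the usual pattern of Gr\"obner arguments, as in \cite{SS}. The new ingredients are a family of Zariski closures over polytopes adapted to the orbits of bad primes, and a descent argument that treats torsion without embedding the group into $\Gl_N$.

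\medskip

The article is organized as follows. Section \ref{sec: prelim} fixes notation and lists the results we quote. Section \ref{sec: systems} proves a finiteness statement for families of Hopf algebras over varying fields. Section \ref{sec: flat} treats flat groups. In Section \ref{sec: torsion} we remove flatness and obtain (i) and (ii), and in Section \ref{sec: primes} we prove (iii). Section \ref{sec: counter} contains the proof of Theorem B and two further examples.

\section{Preliminaries}\label{sec: prelim}

Rings and Hopf algebras are commutative and unital, and $0\in\nn$.

\subsection{Difference algebra}

Fix $d\geq1$. A \emph{$\s$-ring} is a ring with commuting endomorphisms $\s_1,\ldots,\s_d$. For $\gamma\in\nn^d$ we put $\s^\gamma=\s_1^{\gamma_1}\cdots\s_d^{\gamma_d}$ and $|\gamma|=\sum\gamma_i$. We write $[F]$ for the $\s$-ideal generated by $F$, and $k\{y\}$ for the $\s$-polynomial ring over a $\s$-ring $k$ in a finite tuple $y$. A \ks-algebra is \emph{finitely $\s$-generated} if it is a quotient of some $k\{y\}$. It is \emph{finitely $\s$-presented} if it has the form $k\{y\}/[F]$ with $F$ finite. As for ordinary algebras, a surjection from a finitely $\s$-generated onto a finitely $\s$-presented \ks-algebra has a finitely $\s$-generated kernel (cf.\ \cite[Section 7.1]{Wibmer}).

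A \emph{\ks-Hopf algebra} is a \ks-algebra $A$ with a Hopf algebra structure whose structure maps commute with the $\s_i$. We write $A^+$ for the kernel of the counit. A \emph{$\s$-Hopf ideal} is a $\s$-ideal $\ida$ such that the Hopf algebra structure descends to $A/\ida$. It defines a \emph{$\s$-closed subgroup} of $\spec A$. A submodule $B\subseteq A$ is \emph{pure} if $B\otimes_kM\to A\otimes_kM$ is injective for all $k$-modules $M$. In that case $B\otimes_kB\subseteq A\otimes_kA$. A \emph{pure \ks-Hopf subalgebra} is a pure \ks-subalgebra that is stable under the comultiplication and the antipode.

We regard $\spec A$ as an ordinary group scheme, so its points take values in $k$-algebras without operators. For a $k$-scheme $X$, its base change along $\s^\gamma\colon k\to k$ is denoted by $\tw{\gamma}{X}$. For an affine group scheme $\G$ of finite type over $k$, the coordinate ring of $\prod_{\gamma\in\nn^d}\tw{\gamma}{\G}$ is a finitely $\s$-generated \ks-Hopf algebra $k\{\G\}$.

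\subsection{Dedekind difference rings}

In Sections \ref{sec: flat} to \ref{sec: primes}, $k$ is a $\s$-Dedekind ring, $K$ is its field of fractions, and $\Pk$ is the set of its nonzero prime ideals. The definition forces each $\s_i$ to be injective on $k$. The bijection $\ida\mapsto\s_i(\ida)k$ is multiplicative, so it permutes $\Pk$. Thus $\zz^d$ acts on $\Pk$, with $\gamma\cdot\p=\s^\gamma(\p)k$ for $\gamma\in\nn^d$. The valuations satisfy
\begin{equation}\label{eq: val}
v_\p(\s^\gamma(a))=v_{(-\gamma)\cdot\p}(a)\qquad(a\in k,\ \gamma\in\nn^d).
\end{equation}
For a $k$-module $M$ we write $M_\p$ for the localization and put $M(\p)=M/\p M$ and $M_K=M\otimes_kK$. If $A$ is a \ks-algebra, then $\s^\gamma$ induces ring homomorphisms $A(\p)\to A(\gamma\cdot\p)$. Recall that a $k$-module is flat if and only if it is torsion-free. In particular, a flat closed subscheme of a $k$-scheme is determined by its generic fibre.

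\subsection{Affine group schemes}

We quote the following results.

\begin{itemize}
\item[(G1)] Let $A$ be a Hopf algebra over a field. Every finite subset of $A$ lies in a finitely generated Hopf subalgebra. The algebra $A$ is faithfully flat over each Hopf subalgebra $B$. The assignment $B\mapsto\spec(A/B^+A)$ is a bijection from Hopf subalgebras to normal closed subgroups of $\spec A$, and its inverse takes invariants. See \cite{Takeuchi} and \cite[3.3, 14.1, 16.3]{Waterhouse}.
\item[(G2)] Let $A$ be a flat Hopf algebra over a Dedekind domain $k$ (possibly a field). Every finite subset of $A$ lies in the image of a morphism of Hopf algebras $k[\Gl_N]\to A$. Indeed, the subset lies in a subcomodule that is finitely generated, hence projective, over $k$ \cite[1.5]{Serre}. Add a trivial comodule to make it free, and take matrix coefficients.
\item[(G3)] Let $B\to A$ be an injective morphism of flat Hopf algebras over a Dedekind domain $k$, with $A/B$ flat. Then $A$ is faithfully flat over $B$ \cite[Theorem 4.1.1]{DH}. If in addition $A$ is a finitely generated $k$-algebra, then so is $B$. This follows from \cite[Tag 02KK]{Stacks}, since $B$ is Noetherian by faithful flatness.
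\end{itemize}

\section{Systems of Hopf algebras}\label{sec: systems}

When the operators move a prime $\p$, the fibre $A(\p)$ has no operators of its own. We therefore need a basis theorem that treats many fibres at once.

Let $\Theta$ be a free commutative monoid of finite rank acting on a set $\OO$. A \emph{system of rings} is a family of rings $(R_o)_{o\in\OO}$ with homomorphisms $\theta\colon R_o\to R_{\theta\cdot o}$ that compose according to the law of $\Theta$. Fix a system of fields $(\kappa_o)$. An \emph{algebra system} is a system of rings with a morphism from $(\kappa_o)$. A \emph{Hopf system} is an algebra system $C$ in which each $C_o$ is a Hopf algebra over $\kappa_o$ and the maps $\theta$ commute with the structure maps.

An algebra system $C$ is \emph{finitely generated} if there are finitely many elements $x_\nu\in C_{o_\nu}$ such that each $C_o$ is generated over $\kappa_o$ by the $\theta(x_\nu)$ with $\theta\cdot o_\nu=o$. Finite generation of systems of ideals is defined in the same way. The system $C$ is \emph{finitely presented} if it is the quotient of a free system $(\kappa_o[\theta(X_\nu)\mid\theta\cdot o_\nu=o])_o$ on finitely many $X_\nu$ by a finitely generated system of ideals.

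The usual formal properties hold, with the usual proofs. A surjection from a finitely generated onto a finitely presented system has a finitely generated kernel. A morphism from a finitely presented system to a filtered colimit factors through one of its terms.

Order $\Lambda=\Theta\times\{1,\ldots,r\}$ by $(\theta,\nu)\leq(\eta+\theta,\nu)$ for $\eta\in\Theta$.

\begin{lemma}\label{lemma: Dickson}
Let $(\kappa_\lambda)_{\lambda\in\Lambda}$ be an inductive system of fields. Let $\KK_\lambda\subseteq\Gl_{N,\kappa_\lambda}$ be closed subschemes with $\KK_\mu\subseteq(\KK_\lambda)_{\kappa_\mu}$ for $\lambda\leq\mu$. Then there is a finite set $\Lambda_0\subseteq\Lambda$ such that for every $\mu$ we have $\KK_\mu=(\KK_\lambda)_{\kappa_\mu}$ for some $\lambda\in\Lambda_0$ with $\lambda\leq\mu$.
\end{lemma}
\begin{proof}
Let $\Lambda_0$ be the set of $\mu$ for which no $\lambda<\mu$ gives equality. Since $\Lambda$ is well-founded, we only have to show that $\Lambda_0$ is finite. Otherwise, by Dickson's lemma, it contains a sequence $\mu_1<\mu_2<\cdots$. Over the union of the fields $\kappa_{\mu_i}$, the $\KK_{\mu_i}$ form a strictly descending chain of closed subschemes of $\Gl_N$. This is impossible.
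\end{proof}

\begin{prop}\label{prop: systems}
Let $C$ be a finitely generated Hopf system. Then $C$ is finitely presented, and every Hopf subsystem of $C$ is finitely generated.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_r$ be generators, with $x_\nu\in C_{o_\nu}$. By (G2) there are morphisms of Hopf algebras $\kappa_{o_\nu}[\Gl_N]\to C_{o_\nu}$ with $x_\nu$ in the image, and we may use the same $N$ for all $\nu$. Put $\Lambda_o=\{(\theta,\nu)\in\Lambda\mid\theta\cdot o_\nu=o\}$ and $P_o=\kappa_o[\Gl_N^{\Lambda_o}]$. Then $P$ is a finitely presented Hopf system that surjects onto $C$. Let $J$ be the kernel.

Choose a translation-invariant total order $\preceq$ on $\Lambda$ in which every element has finitely many predecessors, for example a degree-lexicographic order. For $\lambda\in\Lambda_o$, let $J_\lambda$ be the part of $J_o$ that involves only the coordinates $\mu\preceq\lambda$. Define $J'_\lambda$ in the same way with $\mu\prec\lambda$. These ideals define algebraic groups $G_\lambda$ and $G'_\lambda$. The projection $G_\lambda\to G'_\lambda$ is faithfully flat, and its kernel $\KK_\lambda$ is a closed subgroup of $\Gl_N$.

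If $\lambda=\eta+\lambda_0$, then $\eta(J_{\lambda_0})\subseteq J_\lambda$, so $\KK_\lambda\subseteq(\KK_{\lambda_0})_{\kappa_o}$. By Lemma \ref{lemma: Dickson} we can always choose $\lambda_0$ in a fixed finite set $\Lambda_0$ so that equality holds. Let $X\supseteq G_\lambda$ be the group defined by $J'_\lambda$ and $\eta(J_{\lambda_0})$. The kernel of $X\to G'_\lambda$ lies in $(\KK_{\lambda_0})_{\kappa_o}=\KK_\lambda$, and $G_\lambda\to G'_\lambda$ is faithfully flat. Hence $X=G_\lambda$. By induction along $\preceq$, the system $J$ is generated by the finitely generated ideals $J_{\lambda_0}$ with $\lambda_0\in\Lambda_0$.

Now let $D\subseteq C$ be a Hopf subsystem. We have just shown that $C/D^+C$ is finitely presented. So $D^+C$ is generated by finitely many elements of $D^+$. By (G1) these lie in a finitely generated Hopf subsystem $E\subseteq D$. Then $E_o^+C_o=D_o^+C_o$ for all $o$, and (G1) gives $E=D$.
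\end{proof}

\section{Zariski closures of flat difference algebraic groups}\label{sec: flat}

In this section we prove the strong forms of (i) and (ii) for flat groups. Put $P=k\{\Gl_N\}$. Let $I\subseteq P$ be a $\s$-Hopf ideal such that $A=P/I$ is flat, and let $B\subseteq A$ be a \ks-Hopf subalgebra such that $A/B$ is flat.

For a finite set $U\subseteq\nn^d$, let $P[U]\subseteq P$ be the coordinate ring of $\Gl_N^U$, and put
$$I[U]=I\cap P[U],\qquad A[U]=P[U]/I[U]\subseteq A,\qquad B[U]=B\cap A[U].$$
For $U=\{\gamma\mid|\gamma|\leq n\}$ we write $I[n]$, $A[n]$ and $B[n]$.

\begin{theo}\label{theo: flat}
There is an integer $m\geq0$ such that for all $n>m$
\begin{align*}
I[n]&=\big(I[n-1],\s_1(I[n-1]),\ldots,\s_d(I[n-1])\big)\subseteq P[n],\\
B[n]&=k\big[B[n-1],\s_1(B[n-1]),\ldots,\s_d(B[n-1])\big].
\end{align*}
\end{theo}

Set $G=\spec A$ and $G[U]=\spec A[U]$. Since $A$ and $A[U]$ are flat, $A[U]\otimes_kA[U]$ embeds into $A\otimes_kA$. So $G[U]$ is a flat closed subgroup of $\Gl_N^U$. By (G3), the $\s$-closed subgroup $H=\spec(A/B^+A)$ is also flat, and we define $H[U]$ in the same way.

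\begin{lemma}\label{lemma: quotient}
The scheme $Q[U]=\spec B[U]$ is a group scheme of finite type over $k$. The morphism $G[U]\to Q[U]$ is faithfully flat with kernel $H[U]$.
\end{lemma}
\begin{proof}
The module $A[U]/B[U]$ embeds into $A/B$, so it is flat. Hence $A[U]\otimes_kA[U]$ is flat modulo $B[U]\otimes_kB[U]$. As $B[U]_K=B_K\cap A[U]_K$ is a Hopf subalgebra of $A[U]_K$, it follows that $B[U]$ is a Hopf subalgebra of $A[U]$. Now (G3) gives finite type and faithful flatness.

The kernel and $H[U]$ are both flat, so we may compare them over $K$. There $H[U]_K$ is normal in $G[U]_K$, and its algebra of invariants is $B_K\cap A[U]_K$. We conclude by (G1).
\end{proof}

\subsection{Windows and tiles}

Fix a linear map $\ell=(\ell_1,\ldots,\ell_s)\colon\zz^d\to\zz^s$ with $\ell_1(\gamma)=\sum\gamma_i$. Order $\zz^s$ componentwise. The \emph{window} attached to $c\in\zz^s$ is the finite set
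$$W_c=\{\gamma\in\nn^d\mid\ell(\gamma)\leq c\}.$$

\begin{defi}
A \emph{tile} of $c$ is a pair $(\delta,c')\in\nn^d\times\zz^s$ with $W_{c'}\neq\emptyset$ and $c'+\ell(\delta)\leq c$. Its \emph{size} is $\|c'\|=\max_i|c'_i|$.
\end{defi}

For a tile we have $\delta+W_{c'}\subseteq W_c$. Let $I_m(c)$ be the ideal of $P[W_c]$ generated by the $\s^\delta(I[W_{c'}])$, where $(\delta,c')$ runs through the tiles of $c$ of size at most $m$. Let $B_m(c)$ be the $k$-subalgebra of $B[W_c]$ generated by the corresponding $\s^\delta(B[W_{c'}])$. Both increase with $m$ and with $c$. For every tile $(\delta,c')$ of $c$ we have $\s^\delta(B_m(c'))\subseteq B_m(c)$. Throughout this subsection, $\Theta=\nn^d\times\nn^s$.

The first lemma removes a face of a window, provided the face stays away from finitely many bad primes.

\begin{lemma}\label{lemma: face}
There are an integer $m$ and a finite set $S\subseteq\Pk$ with the following property. Let $c^-$ be obtained from $c\in\zz^s$ by lowering one entry by $1$. Let $\p$ be zero, or an element of $\Pk$ with $(-\gamma)\cdot\p\notin S$ for all $\gamma\in W_c\smallsetminus W_{c^-}$. Then, after localizing at $\p$:
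\begin{enumerate}
\item the ideal $I[W_c]$ is generated by $I[W_{c^-}]$ and $I_m(c)$,
\item the algebra $B[W_c]$ is generated by $B[W_{c^-}]$ and $B_m(c)$,
\item the morphism $G[W_c]\to G[W_{c^-}]$ is faithfully flat.
\end{enumerate}
\end{lemma}
\begin{proof}
We may fix the index $i$ of the entry that is lowered. Order $\zz^d$ first by the value of $\ell_i$ and then lexicographically. This total order $\preceq$ is translation-invariant, and $W_c\smallsetminus W_{c^-}$ is a final segment of $W_c$. For $\theta=(\gamma,u)\in\Theta$ put
$$c(\theta)=\ell(\gamma)+u,\qquad U_\theta=\{\alpha\in W_{c(\theta)}\mid\alpha\preceq\gamma\},\qquad U'_\theta=U_\theta\smallsetminus\{\gamma\}.$$
If $\theta=(\delta,u')+\theta_0$, then $\delta+U_{\theta_0}\subseteq U_\theta$ and $\delta+U'_{\theta_0}\subseteq U'_\theta$, and $(\delta,c(\theta_0))$ is a tile of $c(\theta)$.

Consider the morphisms
\begin{equation}\label{eq: proj}
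G[U_\theta]\to G[U'_\theta]\qquad\text{and}\qquad H[U_\theta]\to H[U'_\theta].
\end{equation}
Over $K$ they are faithfully flat, and their kernels are closed subgroups of $\Gl_{N,K}$. Let $\KK_\theta\subseteq\Gl_{2N,K}$ be the product of the two kernels. For $\theta=(\delta,u')+\theta_0$ we have $\KK_\theta\subseteq\tw{\delta}{\KK_{\theta_0}}$. By Lemma \ref{lemma: Dickson} there is a finite set $\Theta_0$ such that every $\theta$ can be written in this way with $\theta_0\in\Theta_0$ and $\KK_\theta=\tw{\delta}{\KK_{\theta_0}}$.

Choose $m\geq\|c(\theta_0)\|$ for all $\theta_0\in\Theta_0$. The schemes in \eqref{eq: proj} are of finite type. So for $\theta_0\in\Theta_0$ these morphisms are faithfully flat over $k_\q$ for all $\q$ outside a finite set $S'\subseteq\Pk$ \cite[8.10.5, 11.2.6]{EGA}. Let $S$ consist of the primes $(-\gamma_0)\cdot\q$ with $\q\in S'$ and $(\gamma_0,u_0)\in\Theta_0$.

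We pass from $W_{c^-}$ to $W_c$ by adding the missing points in increasing order. Adding $\gamma$ is the step from $U'_\theta$ to $U_\theta$ for $\theta=(\gamma,c-\ell(\gamma))$. Choose $\delta$ and $\theta_0=(\gamma_0,u_0)$ as above. If $\p\neq0$, then $(-\delta)\cdot\p=\gamma_0\cdot(-\gamma)\cdot\p\notin S'$. So in all cases the morphisms
$$\tw{\delta}{G[U_{\theta_0}]}\to\tw{\delta}{G[U'_{\theta_0}]}\qquad\text{and}\qquad\tw{\delta}{H[U_{\theta_0}]}\to\tw{\delta}{H[U'_{\theta_0}]}$$
are faithfully flat over $k_\p$. From now on we work over $k_\p$.

The ideals $I[U'_\theta]$ and $\s^\delta(I[U_{\theta_0}])$ define the closed subgroup
$$X=G[U'_\theta]\times_{\tw{\delta}{G[U'_{\theta_0}]}}\tw{\delta}{G[U_{\theta_0}]}$$
of $\Gl_N^{U_\theta}$, and $X$ contains $G[U_\theta]$. The group $X$ is faithfully flat over $G[U'_\theta]$, hence flat over $k_\p$. Over $K$, both $X$ and $G[U_\theta]$ are faithfully flat over $G[U'_\theta]$ and have the same kernel. So they have the same generic fibre, and $X=G[U_\theta]$. This proves (i) and (iii).

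The same argument gives the same formula for $H[U_\theta]$. Therefore the morphism
$$G[U_\theta]\longrightarrow Y=Q[U'_\theta]\times_{\tw{\delta}{Q[U'_{\theta_0}]}}\tw{\delta}{Q[U_{\theta_0}]}$$
has kernel $H[U_\theta]$. We claim that it is an epimorphism of fppf sheaves. Given a point of $Y$, lift its two components locally to points $g'$ of $G[U'_\theta]$ and $g_0$ of $\tw{\delta}{G[U_{\theta_0}]}$. Their images in $\tw{\delta}{G[U'_{\theta_0}]}$ differ by a point of $\tw{\delta}{H[U'_{\theta_0}]}$. Lift that point locally to $\tw{\delta}{H[U_{\theta_0}]}$ and use it to correct $g_0$. This proves the claim. By Lemma \ref{lemma: quotient} we get $Y=Q[U_\theta]$. So $B[U_\theta]$ is generated by $B[U'_\theta]$ and $\s^\delta(B[U_{\theta_0}])$, which proves (ii).
\end{proof}

The second lemma treats the opposite situation. For a finite set $S\subseteq\Pk$, we say that $(c,\p)\in\zz^s\times\Pk$ is \emph{$S$-close} if $(-\gamma)\cdot\p\in S$ for all $\gamma\in W_c$.

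\begin{lemma}\label{lemma: close}
For every finite set $S\subseteq\Pk$ there is an integer $m$ such that $I[W_c]_\p=I_m(c)_\p$ and $B[W_c]_\p=B_m(c)_\p$ for all $S$-close pairs $(c,\p)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma: face} with $\p=0$, lowering $c_1$ until the window is empty. This shows that, for $m$ large independently of $c$,
\begin{equation}\label{eq: torsion}
I[W_c]/I_m(c)\text{ and }B[W_c]/B_m(c)\text{ are torsion $k$-modules.}
\end{equation}
Let $\Theta$ act on $\OO=\zz^s\times\Pk$ by $(\delta,u)\cdot(c,\p)=(c+\ell(\delta)+u,\,\delta\cdot\p)$. With the transition maps induced by $\s^\delta$, the algebras $P[W_c](\p)$, $A[W_c](\p)$ and $B[W_c](\p)$ form Hopf systems over the fields $k(\p)$.

\emph{The ideal.} The algebras $P[V](\p)$ with $V=\{\gamma\in W_c\mid(-\gamma)\cdot\p\in S\}$ form a Hopf subsystem of $(P[W_c](\p))$. It is finitely generated, with generators at the indices $(0,\q)$, $\q\in S$. By Proposition \ref{prop: systems}, the kernel of its map to $(A[W_c](\p))$ is finitely generated. A generator at an index $(c',\p')$ lifts to $I[W_{c'}]$. Take $m\geq\|c'\|$ for these finitely many indices.

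If $(c,\p)$ is $S$-close, then $V=W_c$, so $I[W_c]\subseteq I_m(c)+\p P[W_c]$. Flatness of $A[W_c]$ gives $I[W_c]\cap\p P[W_c]=\p I[W_c]$. Hence $M=I[W_c]/I_m(c)$ satisfies $M=\p M$. Now $M$ is a finitely generated $P[W_c]$-module, so by \eqref{eq: torsion} it is killed by a nonzero element of $k$. Therefore $M_\p=0$.

\emph{The subalgebra.} Let $m_1$ be an integer for which the assertion just proved holds for the group $H$. We first show that
\begin{equation}\label{eq: fibre}
B[W_c]=B_{m_1}(c)+\p B[W_c]\qquad\text{for all $S$-close }(c,\p).
\end{equation}
The image $B'$ of $B_{m_1}(c)$ in $B[W_c](\p)\subseteq A[W_c](\p)$ is a Hopf subalgebra. By Lemma \ref{lemma: quotient}, $B[W_{c'}]^+$ generates the ideal of $H[W_{c'}]$ in $A[W_{c'}]$. By the choice of $m_1$, the ideal generated by $B'^+$ in $A[W_c](\p)$ is therefore the ideal of the fibre of $H[W_c]$. So it is also the ideal generated by $B[W_c](\p)^+$, and (G1) gives \eqref{eq: fibre}.

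Let $D$ be the Hopf subsystem of $(B[W_c](\p))$ generated by the finitely many algebras $B[W_{c'}](\gamma\cdot\q)$ with $\|c'\|\leq m_1$, $\gamma\in W_{c'}$ and $\q\in S$. By Proposition \ref{prop: systems}, $D$ has a finite presentation with generators taken from these algebras. Choose $m\geq m_1$ such that \eqref{eq: torsion} holds and $\|c''\|\leq m$ for each index $(c'',\p'')$ at which a relation occurs.

The algebras $B_m(c)(\p)$ form an algebra system, and the natural maps
$$\varphi\colon B_m(c)(\p)\to B[W_c](\p)$$
are isomorphisms when $\|c\|\leq m$. So the generators of $D$ lift along $\varphi$, and the lifts satisfy the relations. We obtain a morphism of systems $\psi\colon D\to(B_m(c)(\p))$ such that $\varphi\psi$ is the inclusion.

Let $(c,\p)$ be $S$-close. For each tile $(\delta,c')$ of $c$, the pair $(c',(-\delta)\cdot\p)$ is again $S$-close. This has two consequences. First, if $\|c'\|\leq m_1$, then $B[W_{c'}]((-\delta)\cdot\p)$ is among the algebras generating $D$. So the image of $\psi$ at $(c,\p)$ contains the image of $B_{m_1}(c)$. Second, if $\|c'\|\leq m$, then applying $\s^\delta$ to \eqref{eq: fibre} for this pair gives
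$$\s^\delta(B[W_{c'}])\subseteq B_{m_1}(c)+\p B_m(c).$$
So $B_{m_1}(c)$ surjects onto $B_m(c)(\p)$. Thus $\psi$ is surjective at $(c,\p)$, and consequently $\varphi$ is injective there. Since $B[W_c]$ is flat, this says that $(B[W_c]/B_m(c))_\p$ is torsion-free. By \eqref{eq: torsion} it is zero.
\end{proof}

\subsection{Proof of the flat case}

\begin{proof}[Proof of Theorem \ref{theo: flat}]
It suffices to find $m$ such that, for every $n$ and every prime $\p$ of $k$, the following holds.
\begin{itemize}
\item[$(*)$] After localizing at $\p$, the ideal $I[n]$ is generated by the $\s^\delta(I[n'])$, and the algebra $B[n]$ by the $\s^\delta(B[n'])$, where $n'\leq m$ and $n'+|\delta|\leq n$.
\end{itemize}
Indeed, let $n>m$. If $\delta=0$, then $n'\leq n-1$. If $\delta\neq0$, then $\s^\delta(I[n'])\subseteq\s_i(I[n-1])$ for some $i$, and similarly for $B$.

First apply Lemma \ref{lemma: face} with $\ell=(\ell_1)$, and call the resulting finite set $S_0$. By induction on $n$, one value of $m$ gives $(*)$ for $\p=0$ and for every $\p$ whose $\zz^d$-orbit does not meet $S_0$. Only finitely many orbits remain, so we may treat them separately.

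Fix $\q\in\Pk$, with stabilizer $L\subseteq\zz^d$. Let $\lambda_1,\ldots,\lambda_r$ be a basis of the group of linear forms $\zz^d\to\zz$ that vanish on $L$. Take
$$\ell=(\ell_1,\lambda_1,\ldots,\lambda_r,-\lambda_1,\ldots,-\lambda_r),$$
and let $S$ be the finite set that Lemma \ref{lemma: face} gives for this $\ell$. The set $\{\alpha\in\zz^d\mid\alpha\cdot\q\in S\}$ is a finite union of cosets of $L$. So for some $b\geq0$ it is contained in
$$Z=\{\alpha\in\zz^d\mid|\lambda_j(\alpha)|\leq b\text{ for all }j\}.$$
The group $L$ has finite index in $\bigcap_j\ker\lambda_j$, so $S_1=Z\cdot\q$ is finite. Let $m$ be large enough for Lemma \ref{lemma: face} and for Lemma \ref{lemma: close} with the set $S_1$.

Let $\p=\beta\cdot\q$ with $\beta\in\zz^d$, and let $n\geq0$. Choose $c$ with $c_1=n$ and with the other entries so large that $W_c=\{\gamma\mid|\gamma|\leq n\}$. Suppose that $c_i>\ell_i(\beta)+b$ for some $i\geq2$, and lower $c_i$ by $1$. Each point $\gamma$ that is removed has $\ell_i(\gamma-\beta)>b$. Hence $\beta-\gamma\notin Z$ and $(-\gamma)\cdot\p\notin S$, so Lemma \ref{lemma: face} applies to this step.

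After finitely many steps we reach $\tilde c\leq c$ with $\tilde c_i\leq\ell_i(\beta)+b$ for all $i\geq2$. Then $\beta-\gamma\in Z$ for all $\gamma\in W_{\tilde c}$, so $(\tilde c,\p)$ is $S_1$-close and Lemma \ref{lemma: close} applies. Altogether $I[n]_\p=I_m(c)_\p$ and $B[n]_\p=B_m(c)_\p$. A tile $(\delta,c')$ of $c$ of size at most $m$ satisfies $c'_1\leq m$ and $c'_1+|\delta|\leq n$, and $|\gamma|\leq c'_1$ on $W_{c'}$. This proves $(*)$ on the orbit of $\q$.
\end{proof}

\begin{cor}\label{cor: flat}
A flat finitely $\s$-generated \ks-Hopf algebra $A$ is finitely $\s$-presented. Every \ks-Hopf subalgebra $B\subseteq A$ with $A/B$ flat is finitely $\s$-generated.
\end{cor}
\begin{proof}
By (G2), $A$ is a quotient of $k\{\Gl_N\}$ by a $\s$-Hopf ideal $I$, and $k\{\Gl_N\}$ is finitely $\s$-presented. By Theorem \ref{theo: flat}, $I$ is $\s$-generated by $I[m]$ and $B$ by $B[m]$. The ideal $I[m]$ is finitely generated, and so is the algebra $B[m]$ by Lemma \ref{lemma: quotient}.
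\end{proof}

We also record a consequence for reduction modulo primes.

\begin{cor}
Let $G$ be a flat $\s$-closed subgroup of $\Gl_N$. For all but finitely many $\p\in\Pk$ fixed by $\zz^d$, the maps $A[n](\p)\to A(\p)$ are injective for all $n$. For these $\p$ and every $n$, the $n$-th order Zariski closures of $G_{k(\p)}$ and of $G_K$ have the same dimension.
\end{cor}
\begin{proof}
For fixed $\p\notin S_0$, every map $A[n]_\p\to A[n+1]_\p$ is faithfully flat by Lemma \ref{lemma: face}\,(iii). This gives injectivity. The fibres of the flat group scheme $\spec A[n]$ all have the same dimension.
\end{proof}

\section{The finiteness theorems without flatness}\label{sec: torsion}

We now prove (i) and (ii) of Theorem A. Let $A$ be a finitely $\s$-generated \ks-Hopf algebra and let $T$ be its torsion submodule. Then $T$ is a $\s$-ideal. It is a Hopf ideal, because $\bar A=A/T$ and $\bar A\otimes_k\bar A$ are torsion-free. By Corollary \ref{cor: flat}, $\bar A$ is finitely $\s$-presented. So $T=[t_1,\ldots,t_r]$ for finitely many $t_i$, and these are killed by some nonzero $a\in k$. By \eqref{eq: val}, there is an integer $j_0\geq1$ such that $\p^{j_0}T_\p=0$ for all $\p\in\Pk$.

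We study the torsion one layer at a time. For a $k$-module $M$, a prime $\p\in\Pk$ and $j\in\nn$, put
$$M(\p,j)=M/\{x\in M\mid\p^jx\subseteq\p^{j+1}M\}.$$
This is a quotient of $M(\p)$. It equals $M(\p)$ if $j=0$ or if $M$ is flat. Multiplication by the $j$-th power of a uniformizer identifies it with $\p^jM/\p^{j+1}M$.

\begin{lemma}\label{lemma: layers}
The functor $M\mapsto M(\p,j)$ commutes with filtered colimits, and the natural map $M(\p,j)\otimes_{k(\p)}M'(\p,j)\to(M\otimes_kM')(\p,j)$ is an isomorphism.
\end{lemma}
\begin{proof}
We may localize at $\p$. If $\pi$ is a uniformizer, then $M(\p,j)=M/(\pi M+\ker\pi^j)$. This commutes with filtered colimits and direct sums, so we may assume that $M$ and $M'$ are cyclic. For a cyclic module of length $l\leq\infty$ the functor gives $k(\p)$ if $l>j$, and $0$ otherwise. The length of a tensor product of cyclic modules is the minimum of their lengths.
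\end{proof}

Thus $A(\p,j)$ is a Hopf algebra quotient of $A(\p)$, and it surjects onto $\bar A(\p)$. Let $\nn^d$ act on pairs $o=(\p,j)$ through the first entry. Then the $A(o)$ form a Hopf system.

\begin{lemma}\label{lemma: C}
Let $j_1\geq1$. On the set $\OO=\Pk\times\{0,\ldots,j_1-1\}$, the system $(A(o))$ has a finitely generated Hopf subsystem $C$ such that each $C_o$ contains the images of all $\s^\gamma(t_i)$.
\end{lemma}
\begin{proof}
The image of $t_i$ in $A(\p,j)$ is zero unless $a\in\p$. At each of the finitely many indices with $a\in\p$, choose a finitely generated Hopf subalgebra that contains the images of the $t_i$. Let $C$ be the subsystem they generate.
\end{proof}

\begin{theo}\label{theo: ideals}
The \ks-algebra $A$ is finitely $\s$-presented, and every $\s$-Hopf ideal of $A$ is finitely $\s$-generated.
\end{theo}
\begin{proof}
The second claim follows from the first, applied to the quotient by the ideal.

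Write $A=k\{y\}/I$ and $\bar A=k\{y\}/\bar I$. Then $\bar I=[f_1,\ldots,f_l]$, and we take the $t_i$ to be the images of the $f_i$. Let $z$ be a second copy of $y$. Choose tuples $\mu(y,z)$ and $q(y,z)$ of $\s$-polynomials that represent the morphisms $(g,g')\mapsto gg'$ and $(g,g')\mapsto g^{-1}g'$ on $G=\spec A$. Let $E\subseteq k\{y,z\}$ be the finite set consisting of
$$\text{the }f_i(q(y,z))\qquad\text{and}\qquad\text{the components of }\mu(y,q(y,z))-z.$$
The elements of $E$ vanish in $\bar A\otimes_k\bar A$, so they are torsion in $A\otimes_kA$. After replacing $a$ by a nonzero multiple, we can find a finitely $\s$-generated $\s$-ideal $I_0\subseteq I$ such that $af_i\in I_0$ for all $i$ and
\begin{equation}\label{eq: aE}
aE=0\quad\text{in }k\{y\}/I_0\otimes_kk\{y\}/I_0.
\end{equation}
Let $S$ be the set of primes containing $a$. Choose $j_1\geq1$ with $j_1\geq v_\p(a)$ for all $\p$, and let $\OO$ and $C$ be as in Lemma \ref{lemma: C}.

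Let $I'$ range over the finitely $\s$-generated $\s$-ideals with $I_0\subseteq I'\subseteq I$, and put $A'=k\{y\}/I'$. We do not claim that $A'$ is a Hopf algebra. We will show that, for $I'$ large,
\begin{equation}\label{eq: goal}
A'(o)\to A(o)\text{ is injective for all }o\in\OO.
\end{equation}
This suffices. Indeed, \eqref{eq: goal} says that $\p^jA'/\p^{j+1}A'\to\p^jA/\p^{j+1}A$ is injective for $j<j_1$, so $I/I'\subseteq\p^{j_1}A'$. The torsion submodule of $A'$ is $T'=\bar I/I'$. It contains $I/I'$, and $\p^{j_1}T'_\p=0$ by \eqref{eq: val}. Hence $(I/I')_\p\subseteq\p^{j_1}A'_\p\cap T'_\p=\p^{j_1}T'_\p=0$ for all $\p\in\Pk$. As $I/I'$ is torsion, $I'=I$.

The system $(A(o))$ is the filtered colimit of the algebra systems $(A'(o))$. By Proposition \ref{prop: systems}, $C$ is finitely presented, so its inclusion into $(A(o))$ lifts to some $(A'(o))$. Fix such a lift, and use the induced lift for every larger $I'$. We obtain algebra systems
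$$R'_o=A(o)\otimes_{C_o}A'(o),\qquad\text{with colimit}\qquad R_o=A(o)\otimes_{C_o}A(o).$$
By (G1), $R'_o$ is faithfully flat over $A'(o)$. Map $k\{y,z\}$ to $R'_o$ by sending $k\{y\}$ to the first factor and $k\{z\}$ to the second. These maps are compatible with $\s^\gamma$ and the transition maps.

The elements of $E$ vanish in $R_o$. For the components of $\mu(y,q(y,z))-z$ this holds already in $A\otimes_kA$. For the others, note that the two tautological points $g,g'\in G(R_o)$ agree on the Hopf subalgebra $C_o$. So $g^{-1}g'$ restricts to the counit on $C_o$, and therefore kills the image of $f_i$.

Take $I'$ so large that $E$ vanishes in $R'_o$ for the finitely many $o=(\p,j)\in\OO$ with $\p\in S$. We claim that then $\s^\gamma(E)$ vanishes in $R'_o$ for every $\gamma\in\nn^d$ and every $o=(\p,j)\in\OO$. If $(-\gamma)\cdot\p\in S$, this follows by applying the transition map. Otherwise $\s^\gamma(a)$ is a unit in $k(\p)$, and it follows from \eqref{eq: aE}.

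Fix $o=(\p,j)$. Since all $\s^\gamma(f_i(q(y,z)))$ vanish in $R'_o$, the assignment $\s^\gamma(y)\mapsto\s^\gamma(q(y,z))$ defines a $k$-algebra homomorphism $u\colon\bar A\to R'_o$. It factors through $\bar A(\p)$. So $u$ is an $R'_o$-valued point of the group $G_o=\spec A(o)$. The first factor of $R'_o$ gives another point $g$ of $G_o$. Their product $gu\colon A(o)\to R'_o$ sends $\s^\gamma(y)$ to the image of $\s^\gamma(\mu(y,q(y,z)))$, which is the image of $\s^\gamma(z)$. Hence the map $A'(o)\to R'_o$ factors through $A(o)$. It is injective by faithful flatness, and \eqref{eq: goal} follows.
\end{proof}

\begin{theo}\label{theo: subalgebras}
Every pure \ks-Hopf subalgebra $B$ of $A$ is finitely $\s$-generated.
\end{theo}
\begin{proof}
The image $\bar B=B/(B\cap T)$ of $B$ in $\bar A$ is a \ks-Hopf subalgebra. By purity, $B\cap bA=bB$ for all $b\in k$, and it follows that $\bar A/\bar B$ is torsion-free. By Corollary \ref{cor: flat}, some finite set $F\subseteq B$ has an image that $\s$-generates $\bar B$.

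By (G1) we may enlarge $F$ so that it generates a Hopf subalgebra of $B_K$. Then $F$ generates a Hopf subalgebra of $B(\p)$ for almost all $\p$. At each remaining prime, choose a finitely generated Hopf subalgebra of $B(\p)$ containing the image of $F$. Let $D$ be the Hopf subsystem of $(B(\p))_{\p\in\Pk}$ generated by all these Hopf subalgebras. Each $D_\p$ surjects onto $\bar B(\p)$.

Let $C$ be as in Lemma \ref{lemma: C} with $j_1=1$. By purity, $B(\p)\subseteq A(\p)$. The Hopf system $(C_\p\cap B(\p))$ is finitely generated by Proposition \ref{prop: systems}. Add to $F$ lifts of its generators, and lifts of generators of the finitely many Hopf subalgebras chosen above. Let $B'\subseteq B$ be the \ks-subalgebra $\s$-generated by the resulting finite set. For each $\p$, the image of $B'$ in $B(\p)$ contains the Hopf subalgebra $E_\p$ generated by $D_\p$ and $C_\p\cap B(\p)$.

We claim that $E_\p=B(\p)$. Put $Q=\spec B(\p)$, and let $\bar Q=\spec\bar B(\p)$, a closed subgroup of $Q$. Let $M$ be the kernel of $\spec A(\p)\to\spec C_\p$. Since $C_\p^+$ contains the images of all $\s^\gamma(t_i)$, we have $M\subseteq\spec\bar A(\p)$. So the image of $M$ in $Q$ lies in $\bar Q$. By (G1), this image is the kernel of $Q\to\spec(C_\p\cap B(\p))$. On the other hand, $\bar Q\to\spec D_\p$ is a closed embedding. Hence $Q\to\spec E_\p$ has trivial kernel, and the claim follows from (G1).

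Thus $B/B'=\p(B/B')$ for all $\p\in\Pk$. Moreover, $B/B'$ is a quotient of $B\cap T$. So it is torsion, and its localization at $\p$ is killed by $\p^{j_0}$. Therefore $B=B'$.
\end{proof}

\section{Minimal prime difference ideals}\label{sec: primes}

Over a field, we follow the argument of \cite[Section 6.2]{Wibmer}. The additional point over $k$ is that, at almost every fixed prime, the idempotents of the generic fibre are integral.

For a Hopf algebra $A$ over a field, let $\pi_0(A)$ be the union of its \'etale subalgebras. This is a Hopf subalgebra, and all its prime ideals are maximal. For each prime ideal $\q$ of $\pi_0(A)$, the ideal $\sqrt{\q A}$ is prime. These facts follow from \cite[6.6, 6.7]{Waterhouse} by passing to a union; see also \cite[Section 6.2]{Wibmer}.

\begin{lemma}\label{lemma: field}
Let $A$ be a finitely $\s$-generated Hopf algebra over a $\s$-field. Then $\pi_0(A)$ is a finitely $\s$-generated $\s$-subalgebra with only finitely many prime $\s$-ideals $\q$. The ideals $\sqrt{\q A}$ are prime $\s$-ideals, and every prime $\s$-ideal of $A$ contains one of them.
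\end{lemma}
\begin{proof}
The operators send separable polynomials to separable polynomials, so they preserve $\pi_0(A)$. It is finitely $\s$-generated by Theorem \ref{theo: subalgebras}. A prime $\s$-ideal $\q$ of $\pi_0(A)$ is maximal, so $\s_i^{-1}(\q)=\q$ for all $i$. The intersection of all such $\q$ is therefore a perfect $\s$-ideal. By the Ritt--Raudenbush theorem, a perfect $\s$-ideal in a finitely $\s$-generated algebra over a $\s$-field is a finite intersection of prime $\s$-ideals \cite[Theorems 2.5.7 and 2.5.11]{Levin}. Every $\q$ contains one of these, and hence equals it. Finally, a prime $\s$-ideal $\PP$ of $A$ contains $\sqrt{\q A}$ for $\q=\PP\cap\pi_0(A)$.
\end{proof}

\begin{theo}\label{theo: primes}
A finitely $\s$-generated \ks-Hopf algebra $A$ has only finitely many minimal prime $\s$-ideals.
\end{theo}
\begin{proof}
We exhibit finitely many prime $\s$-ideals such that every prime $\s$-ideal $\PP$ contains one of them. The contraction $\p$ of $\PP$ to $k$ is zero or an element of $\Pk$ fixed by $\zz^d$. For any one such $\p$, Lemma \ref{lemma: field} applied to $A_K$ or $A(\p)$ provides the required finite set. So we may discard $\p=0$ and finitely many $\p\in\Pk$.

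By Lemma \ref{lemma: field}, $E=\pi_0(A_K)$ is $\s$-generated by an \'etale $K$-subalgebra $E_0$. Choose a nonzero $a\in k$ that kills the $\s$-generators $t_i$ of the torsion ideal, and such that $E_0$ is spanned by the image of a homomorphism $\mathcal E\to A[1/a]$ from a finite \'etale $k[1/a]$-algebra. Assume that $a\notin\p$. Then the operators act on $k_\p$ and on $A_\p$, and $A_\p\subseteq A_K$ by \eqref{eq: val}.

Finitely many transforms of the image of $\mathcal E$ generate a $k_\p$-subalgebra of $A_\p$ that is a torsion-free quotient of a finite \'etale $k_\p$-algebra. A finite \'etale $k_\p$-algebra is a product of Dedekind domains, and a torsion-free quotient is a product of some of the factors. So this subalgebra contains all the idempotents of its generic fibre. It follows that $A_\p$ contains all the idempotents of $E$.

Let $\mathfrak e$ be the set of idempotents of $E$ that lie in $\PP A_\p$. It is stable under the operators and under $(e,e')\mapsto e+e'-ee'$. For each idempotent $e$ of $E$, it contains exactly one of $e$ and $1-e$. Every element of $E$ is a unit times an idempotent. So $\q=\bigcup_{e\in\mathfrak e}eE$ is a maximal ideal of $E$, and it is a $\s$-ideal.

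If the image of $f\in A$ lies in $\sqrt{\q A_K}$, then $f^n=ef^n$ for some $n\geq1$ and $e\in\mathfrak e$. This holds in $A_K$ and hence in $A_\p$, so $f\in\PP$. Thus $\PP$ contains the preimage of $\sqrt{\q A_K}$ in $A$. By Lemma \ref{lemma: field}, these preimages are prime $\s$-ideals and are finite in number.
\end{proof}

Theorems \ref{theo: ideals}, \ref{theo: subalgebras} and \ref{theo: primes} together prove Theorem A.

\section{Counterexamples}\label{sec: counter}

In this section $d=1$, and we write $x_i=\s^i(x)$ for any element $x$. We first show that two hypotheses in Theorem A cannot simply be dropped.

\begin{ex}
Let $k=\C[t]$ with $\s(t)=t^2$. This is a Dedekind domain, but it is not $\s$-Dedekind. The $\s$-Hopf ideal $[ty_n\mid n\geq0]$ of $k\{\Ga\}=k\{y\}$ is not finitely $\s$-generated. Indeed, for each element of $[ty_0,\ldots,ty_{n-1}]$ the coefficient of the monomial $y_n$ is divisible by $t^2$.
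\end{ex}

\begin{ex}\label{ex: pure}
Let $k=\mathbb F_p[t]$ and $A=k[y]=k[\Ga]$, with $\s$ the identity on both. The elements $ty^{p^n}$ are primitive, so they generate a flat Hopf algebra $B\subseteq A$, which is not pure. Reduction modulo $t^2$ shows that $B$ is not finitely generated. Models of $\Ga$ of this kind are well known; cf.\ \cite{WW}.
\end{ex}

The proof of Theorem B rests on the following observation. If $ax=w$ and $ax'=0$, then $wx'=0$. So on the solution set of $ax=w$, every multiple of $w$ is invariant under translation by solutions of the homogeneous equation. Arbitrary equations divisible by $w$ can therefore be imposed on a coset without destroying the group structure.

\begin{proof}[Proof of Theorem B]
Let $\G=\Ga\rtimes\zz/2\zz$, where the constant group $\zz/2\zz$ acts by sign. Its points are the pairs $(x,e)$ with $e^2=e$, and
$$(x,e)(x',e')=(x+(1-2e)x',\ e+e'-2ee').$$
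Put $a=s^3+s^2t+st^2$ and $w=t^3$, so that $w_i=\lambda^{3i}w$. For $m\geq1$ define
$$\ida_m=[\,e_1-e,\ \ ax-we,\ \ ewx_0x_1,\ \ldots,\ ewx_0x_{m-1}\,]\subseteq k\{\G\}.$$

\emph{The $\ida_m$ are Hopf ideals.} We check that the solutions of $\ida_m$ in a $k$-algebra form a subgroup. All $e_i$ are equal. After decomposing the algebra by idempotents, we only need to consider solutions with $e=0$ or $e=1$. These are the sequences
\begin{itemize}
\item $(x',0)$ with $a_ix'_i=0$ for all $i$, and
\item $(x,1)$ with $a_ix_i=w_i$ for all $i$ and $wx_ix_j=0$ for $0<j-i<m$.
\end{itemize}
The solutions of the first kind form a group. Each solution of the second kind is its own inverse. The product of two solutions $(x,1)$ and $(\tilde x,1)$ is $(x-\tilde x,0)$, which is of the first kind. The products of $(x,1)$ and $(x',0)$ are $(x\pm x',1)$. Here $w_ix'_i=a_ix_ix'_i=0$, so $wx'_i=0$. Therefore $w(x_i\pm x'_i)(x_j\pm x'_j)=wx_ix_j$, and $(x\pm x',1)$ is of the second kind.

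\emph{The chain is strict.} Suppose that $ewx_0x_m\in\ida_m$. Setting all $e_i=1$, we find that $wx_0x_m$ lies in the ideal of $k[x_0,x_1,\ldots]$ generated by the $a_ix_i-w_i$ and the $wx_ix_j$ with $0<j-i<m$. All these elements are homogeneous of degree three in $s,t$. For either choice of $k$, we therefore get a relation
\begin{equation}\label{eq: relation}
wx_0x_m=\sum_ig_i\,(a_ix_i-w_i)+\sum_{0<j-i<m}g_{ij}\,wx_ix_j,\qquad g_i,g_{ij}\in k_0[x_0,x_1,\ldots],
\end{equation}
in the free $k_0[x_0,x_1,\ldots]$-module with basis $s^3,s^2t,st^2,t^3$.

Let $X,Y,Z$ be indeterminates and put $L_i=1+\lambda^iX+\lambda^{2i}Y$. Map this module to $k_0(X,Y)[Z]$ by
$$s^3\mapsto1,\quad s^2t\mapsto X,\quad st^2\mapsto Y,\quad t^3\mapsto Z,\qquad x_i\mapsto\lambda^{3i}Z/L_i.$$
Then $a_i$ maps to $L_i$, so $a_ix_i-w_i$ maps to zero. Comparing the coefficients of $Z^3$ in \eqref{eq: relation} gives
$$\frac1{L_0L_m}=\sum_{0<j-i<m}\frac{c_{ij}}{L_iL_j}\qquad\text{with }c_{ij}\in k_0.$$
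Multiply by $L_0$ and restrict to the line $L_0=0$. For $j\geq1$, the restriction of $L_j$ is $(1-\lambda^j)(1-\lambda^jY)$, which is nonzero. The terms with $i>0$ disappear, and we are left with
$$\frac1{(1-\lambda^m)(1-\lambda^mY)}=\sum_{0<j<m}\frac{c_{0j}}{(1-\lambda^j)(1-\lambda^jY)}.$$
Since $\lambda$ is not a root of unity, only the left-hand side has a pole at $Y=\lambda^{-m}$. This contradiction shows that $\ida_m\subsetneq\ida_{m+1}$ for all $m$. The union of the $\ida_m$ is a $\s$-Hopf ideal that is not finitely $\s$-generated.
\end{proof}

\end{document}
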